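\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hn}{\mathbb H^{n+1}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Prescribed $k$-th mean curvature in hyperbolic space]
{A short existence proof for starshaped hypersurfaces with prescribed $k$-th mean curvature in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In polar coordinates $(u,\rho)\in\Sn\times[0,\infty)$ the metric of the hyperbolic space $\Hn$ is
\[
h=d\rho^2+\sinh^2\!\rho\;\sigma ,
\]
where $\sigma$ is the round metric. Every smooth positive function $z$ on $\Sn$ defines a closed starshaped hypersurface $\M=\{(u,z(u)):u\in\Sn\}$. Its principal curvatures $\la=(\la_1,\dots,\la_n)$ are signed so that those of the sphere $\rho=R$ equal $\coth R$, and its $k$-th mean curvature is
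\[
H_k(\la)=\binom nk^{-1}\sum_{i_1<\dots<i_k}\la_{i_1}\cdots\la_{i_k}.
\]
Let $\Gamma_k$ be the component of $\{H_k>0\}\subset\mathbb R^n$ that contains $(1,\dots,1)$. The function $z$ is \emph{$k$-admissible} if $\la\in\Gamma_k$ at every point of $\M$.

We give a short proof of the following theorem of Jin and Li \cite{JL}.

\begin{theorem}\label{t1}
Let $1\le k\le n$ and $0<R_1<R_2<\infty$. Suppose that $\psi$ is smooth and positive on $\Ob=\Sn\times[R_1,R_2]$, and that
\[
\psi(\cdot,R_1)\ge\coth^kR_1,\qquad \psi(\cdot,R_2)\le\coth^kR_2,\qquad
\partial_\rho\bigl(\psi\sinh^k\!\rho\bigr)\le0\ \text{ on }\Ob .
\]
Then there is a smooth $k$-admissible function $z:\Sn\to[R_1,R_2]$ whose graph satisfies
\[
H_k(\la)=\psi(u,z(u))\qquad\text{for all }u\in\Sn .
\]
Moreover $R_1<z<R_2$ everywhere, unless $z\equiv R_1$ or $z\equiv R_2$.
\end{theorem}

The two boundary spheres must be allowed, as they are in the proof in \cite{JL}. For instance, when $\psi^{1/k}=\cosh R_1/\sinh\rho$, comparison with a sphere at the maximum of $z$ shows that $z\equiv R_1$ is the only solution.

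The Euclidean problem for general $k$ was solved by Caffarelli, Nirenberg and Spruck \cite{CNS4}, the spherical one by Barbosa, de Lira and Oliker \cite{BLO} together with Li and Oliker \cite{LO}, and the case $k=n$ of Theorem \ref{t1} by Oliker \cite{O}. Jin and Li take the $C^0$ and $C^1$ estimates from \cite{BLO}, prove a $C^2$ estimate, and conclude by degree theory. With $V=\cosh\rho$ and $\tau$ the support function, their test function is $\log\la_{\max}-\log(\tau-a)+\beta V$. They control its third order terms, in the manner of \cite{SUW}, by the Andrews--Gerhardt formula for second derivatives of symmetric functions \cite{A1,G}. This involves two cases according to the size of $\la_{\min}$, a partition of the indices, and the choice of several constants. The same scheme is used for warped products in \cite{ABL}, and in the note of Spruck and Xiao \cite{SX} on scalar curvature. Recent work such as \cite{W,Y} treats the harder problem in which $\psi$ also depends on the normal, using further concavity inequalities.

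Our $C^2$ estimate comes from maximizing
\begin{equation}\label{test}
\frac{V^2\la_{\max}}{\tau}-V
\end{equation}
and differentiating the equation in a frame that turns at a rate prescribed by $\nabla\log V$. The gradient terms then cancel by the product rule, apart from one that has a favourable sign. There are no cases and no constants to choose, second derivatives of the curvature function never appear, and the bound is explicit. The remaining steps are also short. One inequality for $\tau$ gives both the gradient bound and the invertibility of the linearized operator, so degree theory is not needed. Besides standard hypersurface geometry and elliptic theory, we use only the ellipticity and concavity of $H_k^{1/k}$.

Several of the ideas have earlier sources. The quantity \eqref{test} is the quotient $\la_{\max}/\tau$ of \cite{CNS4}, computed in the hemisphere metric $V^{-2}h$, where the principal curvatures are $V\la_i-\tau$ and the support function is $\tau/V$. Gaining terms from a non-parallel frame is the idea behind Andrews' tensor maximum principle \cite{A2}, and touching an extreme eigenvalue by a smooth function is as in \cite[Lemma 5]{BCD}. The gradient bound uses a test function of the type in \cite{SX}. The continuity method is the route of \cite{CNS4}, and is indicated for space forms in \cite{SX}. Our invertibility argument is an infinitesimal form of the dilation argument by which uniqueness is studied in \cite{BLO2}. What we believe to be new is the pairing of \eqref{test} with the turning frame, and the resulting cancellation.

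\section{Basic formulae}

For a symmetric matrix $B$ with eigenvalues in $\Gamma_k$, put $F(B)=H_k^{1/k}$, evaluated at these eigenvalues. Such matrices form an open convex cone. On it $F$ is smooth, concave, homogeneous of degree one and invariant under orthogonal conjugation. The matrix $F^{ij}=\partial F/\partial B_{ij}$ is positive definite, and it is diagonal when $B$ is. These facts are in \cite{CNS3}. Concavity and homogeneity give, for $B$ and $B'$ in the cone,
\begin{equation}\label{support}
F(B')\le F^{ij}(B)B'_{ij},\qquad\text{with equality if }B'=B .
\end{equation}
Taking first $B'=I$ and then $B=I$, we obtain
\begin{equation}\label{trace}
\T:=\sum_iF^{ii}(B)\ge1,\qquad F(B')\le\tfrac1n\operatorname{tr}B' .
\end{equation}

Set $\phi=\psi^{1/k}$, and let $g$ and $b$ be the first and second fundamental forms of $\M$. In an orthonormal frame the problem reads
\begin{equation}\label{eq}
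F(b)=\phi\quad\text{on }\M ,
\end{equation}
and the hypotheses become
\begin{gather}
\phi(\cdot,R_1)\ge\coth R_1,\qquad \phi(\cdot,R_2)\le\coth R_2,\label{bar}\\
\partial_\rho(\phi\sinh\rho)\le0 .\label{mon}
\end{gather}
By a \emph{solution} we mean a smooth $k$-admissible $z:\Sn\to[R_1,R_2]$ that satisfies \eqref{eq}.

Let $D$, $\nabla$ and $\nabla'$ be the connections of $\Hn$, $\M$ and $\Sn$. Let $\nu$ be the outer unit normal of $\M$, and put
\[
V=\cosh\rho,\qquad X=DV=\sinh\rho\,\partial_\rho,\qquad \tau=\langle X,\nu\rangle .
\]
Then $D^2V=Vh$ and $X=\nabla V+\tau\nu$ on $\M$. In terms of $z$ we have $g=\sinh^2\!z\,\sigma+dz^2$ and
\begin{equation}\label{graph}
\begin{gathered}
\tau=\frac{\sinh^2z}{\sqrt{\sinh^2z+|\nabla'z|^2}},\\
b=\frac{\tau}{\sinh z}\bigl(-\nabla'^2z+2\coth z\,dz^2+\sinh z\cosh z\,\sigma\bigr).
\end{gathered}
\end{equation}
In particular $0<\tau\le\sinh\rho<V$.

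Subscripts on $V$, $\tau$, $\phi$ and on the function $W$ below denote covariant derivatives on $\M$ in an orthonormal frame, and $\phi_\nu=\langle D\phi,\nu\rangle$. The Hessian of the restriction of $\phi$ to $\M$ is
\begin{equation}\label{restr}
\nabla^2\phi=D^2\phi-\phi_\nu b .
\end{equation}
By the Codazzi equation, $\nabla_lb_{ij}$ is totally symmetric. Where $b$ is diagonal, the Gauss equation gives sectional curvatures $\la_i\la_j-1$, and the Ricci identity then yields
\begin{equation}\label{comm}
\nabla_1\nabla_1b_{ii}=\nabla_i\nabla_ib_{11}+(\la_1-\la_i)(1-\la_1\la_i).
\end{equation}
Along a solution we write $L=F^{ij}\nabla_i\nabla_j$ and $Q=F^{ij}b_{ip}b_{pj}\ge0$.

\begin{lemma}\label{l1}
Every solution satisfies
\begin{gather}
\tau_i=b_{ip}V_p,\qquad \nabla^2V=Vg-\tau b,\qquad LV=V\T-\tau\phi,\label{LV}\\
L\tau=\partial_\rho(\phi\sinh\rho)-\tau(Q+\phi_\nu).\label{Ltau}
\end{gather}
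\end{lemma}

\begin{proof}
Since $D_YX=VY$ for every $Y$, differentiating $\tau=\langle X,\nu\rangle$ gives the first formula. The second is \eqref{restr} with $V$ in place of $\phi$, and the third follows from $F^{ij}b_{ij}=\phi$. Differentiating $\tau_i$ and using the Codazzi equation,
\[
\tau_{ij}=V_p\nabla_pb_{ij}+Vb_{ij}-\tau b_{ip}b_{pj}.
\]
By \eqref{eq} we have $F^{ij}\nabla_pb_{ij}=\phi_p$. Hence $L\tau=\langle\nabla V,\nabla\phi\rangle+V\phi-\tau Q$. Finally $\langle\nabla V,\nabla\phi\rangle=\sinh\rho\,\partial_\rho\phi-\tau\phi_\nu$, which gives \eqref{Ltau}.
\end{proof}

\section{$C^2$-estimates}

The next lemma takes the place of differentiating \eqref{eq} twice. The numbers $a_2,\dots,a_n$ in it are the rates at which the frame turns.

\begin{lemma}\label{l2}
Let $\M$ be the graph of a solution, and let $W$ be a smooth function with $b\le Wg$ on $\M$. Suppose that $e_1,\dots,e_n$ is an orthonormal principal basis at a point $x_0$ and that $\la_1=W(x_0)$. Put $f_i=F^{ii}$ at $x_0$. Then, for any real numbers $a_1,\dots,a_n$ with $a_1W_1\ge0$, we have at $x_0$
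\begin{equation}\label{key}
\phi_{11}\le\sum_if_iE_i+\la_1(\T+Q)-(1+\la_1^2)\phi ,
\end{equation}
where $E_i=W_{ii}+4a_iW_i+2a_i^2(\la_1-\la_i)$.
\end{lemma}

\begin{proof}
Extend the basis by parallel transport along the geodesics of $\M$ issuing from $x_0$. The function $W-b_{11}$ is nonnegative and vanishes at $x_0$, so there
\begin{equation}\label{touch}
\nabla_ib_{11}=W_i,\qquad \nabla_i\nabla_ib_{11}\le W_{ii}.
\end{equation}
Let $\gamma$ be the geodesic with $\gamma'(0)=e_1$, and let $B(s)$ be the matrix of $b$ at $\gamma(s)$ in the parallel frame. Define a skew-symmetric matrix $A$ by
\[
Ae_1=-\sum_{p>1}a_pe_p,\qquad Ae_p=a_pe_1\quad(p>1),
\]
and set $\widetilde B(s)=e^{-sA}B(s)e^{sA}$. This matrix has the same eigenvalues as $B(s)$. So \eqref{support}, applied at $B(0)$, and $b\le Wg$ give
\[
\phi(\gamma(s))=F(\widetilde B(s))\le\sum_if_i\widetilde B_{ii}(s)
\le f_1W(\gamma(s))+\sum_{p>1}f_p\widetilde B_{pp}(s),
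\]
with equality throughout at $s=0$. Therefore
\begin{equation}\label{second}
\phi_{11}\le f_1W_{11}+\sum_{p>1}f_p\widetilde B_{pp}''(0).
\end{equation}

For $p>1$ we have $\widetilde B_{pp}=\langle B\xi,\xi\rangle$, where $\xi(s)=e^{sA}e_p$. Here $\xi'(0)=a_pe_1$ and $\langle\xi''(0),e_p\rangle=-a_p^2$. Thus
\begin{align*}
\widetilde B_{pp}''(0)&=\nabla_1\nabla_1b_{pp}+4a_p\nabla_1b_{1p}+2a_p^2(\la_1-\la_p)\\
&\le E_p+(\la_1-\la_p)(1-\la_1\la_p),
\end{align*}
by \eqref{comm}, \eqref{touch} and $\nabla_1b_{1p}=\nabla_pb_{11}$. Also $W_{11}\le E_1$, because $a_1W_1\ge0$. Inserting these bounds in \eqref{second} proves \eqref{key}, since
\[
\sum_if_i(\la_1-\la_i)(1-\la_1\la_i)=\la_1(\T+Q)-(1+\la_1^2)\phi .\qedhere
\]
\end{proof}

\begin{theorem}\label{t2}
Assume \eqref{mon}, and let $z$ be a solution with $\tau\ge\tau_0>0$. Put $K=\max_{\Ob}|D^2\phi|$. Then
\[
\la_{\max}\le1+\frac{K\cosh^2R_2}{\tau_0}\qquad\text{on }\M .
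\]
Consequently $\|z\|_{C^2(\Sn)}$ is bounded in terms of $n$, $R_1$, $R_2$, $\tau_0$ and $K$.
\end{theorem}

\begin{proof}
Let $N$ be the maximum of \eqref{test} on $\M$, attained at $x_0$, and define a smooth function $W$ by
\begin{equation}\label{W}
V^2W=\tau(N+V).
\end{equation}
Then $b\le Wg$ on $\M$. Choose a principal basis at $x_0$ with $\la_1=\la_{\max}=W$, and note that $\la_1>0$ by \eqref{trace}. At $x_0$ put
\[
a_i=\frac{V_i}{V},\qquad \mu=\la_1-\frac\tau V=\frac{N\tau}{V^2}.
\]

We differentiate \eqref{W} at $x_0$, using $\tau_i=\la_iV_i$ and $W=\la_1$. One derivative in the direction $e_1$ gives
\[
V^2W_1=\bigl((N-V)\la_1+\tau\bigr)V_1=\frac{\tau N^2}{V^2}V_1 .
\]
Hence $a_1W_1\ge0$, and Lemma \ref{l2} applies. Two derivatives in the direction $e_i$ give
\[
V^2W_{ii}+4VV_iW_i+2\la_1V_i^2+2\la_1VV_{ii}
=(N+V)\tau_{ii}+2\la_iV_i^2+\tau V_{ii}.
\]
After division by $V^2$, this says exactly that
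\[
E_i=\frac{\la_1}{\tau}\,\tau_{ii}-\frac{\la_1+\mu}{V}\,V_{ii}.
\]
By Lemma \ref{l1}, \eqref{mon} and $\tau/V=\la_1-\mu$, it follows that
\[
\sum_if_iE_i\le-\la_1(Q+\phi_\nu)-(\la_1+\mu)\T+(\la_1^2-\mu^2)\phi .
\]
Substitute this in \eqref{key}. By \eqref{restr} the left side of \eqref{key} is $D^2\phi(e_1,e_1)-\la_1\phi_\nu$. All terms containing $\la_1$ cancel, and what remains is
\begin{equation}\label{final}
\mu\T+(1+\mu^2)\phi\le-D^2\phi(e_1,e_1)\le K .
\end{equation}
Since $\T\ge1$, we get $\mu\le K$, and so $N\le K\cosh^2R_2/\tau_0$. The asserted bound follows, because $\la_{\max}\le W=\tau/V+N\tau/V^2$ and $\tau<V\le V^2$ on $\M$.

As $\sum_i\la_i>0$ by \eqref{trace}, the principal curvatures are bounded below as well. By \eqref{graph}, the bound $\tau\ge\tau_0$ controls $\nabla'z$, and the bound on $b$ then controls $\nabla'^2z$.
\end{proof}

\begin{remark}
The first inequality in \eqref{final} is an equality for the sphere $\rho=R$ with $\phi=\cosh R/\sinh\rho$. If \eqref{mon} is dropped, its right side acquires the term $\la_1\tau^{-1}\partial_\rho(\phi\sinh\rho)$. Since $\la_1\le\mu+1$, this term is absorbed by $\mu^2\phi$. So the same proof gives a $C^2$ bound without \eqref{mon}, as in \cite[Theorem 2]{JL}, with a constant that also depends on $\min\phi$ and $\|\phi\|_{C^1}$.
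\end{remark}

\section{Proof of the main theorem}

We first prove the lower order estimates. They are known \cite{BLO,BLO2}, but follow quickly from Lemma \ref{l1}.

\begin{lemma}\label{l3}
Assume \eqref{bar} and \eqref{mon}, and let $z$ be a solution.
\begin{enumerate}
\item[(a)] Either $z\equiv R_1$, or $z\equiv R_2$, or $R_1<z<R_2$ everywhere.
\item[(b)] With $\beta=1+2\max_{\Ob}|D\phi|$, we have $\tau\ge e^{-\beta\cosh R_2}/(2\max_{\Ob}\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y_1=V-\cosh R_1$ and $y_2=\cosh R_2-V$, which are nonnegative on $\Ob$. By \eqref{bar}, the smooth function $G=V-\phi\sinh\rho$ satisfies $-Cy_2\le G\le Cy_1$ on $\Ob$ for some constant $C$. From \eqref{trace}, \eqref{LV} and $\sinh\rho-|\nabla V|\le\tau\le\sinh\rho$ we obtain
\begin{gather*}
Ly_2=\tau\phi-V\T\le-G\le Cy_2,\\
\tfrac1n\Delta y_1\le V-\tau\phi\le G+\phi|\nabla V|\le Cy_1+\phi|\nabla y_1| .
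\end{gather*}
By the strong maximum principle, each $y_j$ is either positive or identically zero on $\M$.

(b) At a minimum point of $\log\tau-\beta V$, Lemma \ref{l1}, \eqref{mon} and $V\T\ge1$ give
\[
0\le\frac{L\tau}{\tau}-\beta LV\le|D\phi|-\beta(1-\tau\phi).
\]
So $\tau\phi\ge\frac12$ at that point, and (b) follows.
\end{proof}

We use the following form of the Evans--Krylov and Schauder theorems; see \cite[Theorem 17.14, Lemma 17.16 and Chapter 6]{GT}. Consider a smooth family, indexed by $t\in[0,1]$, of second order equations on a closed manifold. Suppose that they are elliptic and concave in the second derivatives on an open set $U$ of $2$-jets, which is convex in the second derivative variables. Then every $C^{2,\alpha}$ solution with jets in $U$ is smooth, and the solutions whose jets lie in a fixed compact subset of $U$ are uniformly bounded in $C^m$ for each $m$. By \eqref{graph}, this applies to \eqref{eq}, with unknown $-z$ and with $U$ the set of admissible jets, once $\phi$ is extended smoothly to a neighbourhood of $\Ob$.

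\begin{proof}[Proof of Theorem \ref{t1}]
Fix $R\in(R_1,R_2)$ and set
\[
\phi^t=t\phi+(1-t)\frac{\cosh R}{\sinh\rho},\qquad0\le t\le1 .
\]
Each $\phi^t$ satisfies \eqref{bar} and \eqref{mon}, and the inequalities \eqref{bar} are strict for $t<1$. Let $S$ be the set of $t\in[0,1]$ for which $F(b)=\phi^t$ has a solution. The sphere $z\equiv R$ shows that $0\in S$.

The set $S$ is closed. Indeed, Lemma \ref{l3}(b) and Theorem \ref{t2} bound all solutions in $C^2$, uniformly in $t$. Since $\phi^t$ has a uniform positive lower bound and $H_k$ vanishes on $\partial\Gamma_k$, their principal curvatures stay in a compact subset of $\Gamma_k$. The solutions are therefore bounded in every $C^m$. By the Arzel\`a--Ascoli theorem, any sequence of them with $t_j\to t$ has a subsequence converging smoothly to a solution for $t$.

Now let $t\in S$ with $t<1$, and let $z$ be a corresponding solution. Neither boundary sphere is a solution, so $R_1<z<R_2$ by Lemma \ref{l3}(a). We linearize $\Psi(z,t)=F(b)-\phi^t(u,z)$ at $z$. The variation $\dot z=y\sinh z$ moves $\M$ with velocity $yX$, whose normal component is $w=\tau y$. The tangential component contributes nothing, because $\Psi(z,t)$ vanishes identically on $\M$. Under the normal velocity $w\nu$, the Weingarten map changes at the rate $-\nabla^2w-w(b^2-I)$. Hence
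\[
-\Psi_z(y\sinh z)=Lw+(Q-\T+\phi^t_\nu)w
=\tau Ly+2F^{ij}\tau_i\nabla_jy+c\,y,
\]
where, by \eqref{Ltau} and \eqref{mon},
\[
c=L\tau+(Q-\T+\phi^t_\nu)\tau=\partial_\rho(\phi^t\sinh\rho)-\tau\T<0 .
\]
By the maximum principle and linear Schauder theory, an elliptic operator on $\Sn$ with smooth coefficients and negative zeroth order coefficient is an isomorphism from $C^{2,\alpha}$ onto $C^{\alpha}$. The implicit function theorem therefore gives, for all parameters near $t$, admissible $C^{2,\alpha}$ solutions with values in $(R_1,R_2)$. These are smooth by the regularity result above.

It follows that $\max S$ cannot be less than $1$. Thus $1\in S$, which is the existence statement. The last assertion of the theorem is Lemma \ref{l3}(a).
\end{proof}

\end{document}
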